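\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}

\title{Ordinary optimal controls for infinite-dimensional piecewise deterministic Markov processes: an exact criterion, generic existence, and application to Optogenetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

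\begin{document}
\maketitle

\begin{abstract}
We study the finite-horizon control of a semilinear evolution equation coupled with a jump process on a finite set, the control acting on both. An optimal relaxed feedback exists and the value function is continuous, for jump rates and costs that are merely continuous, with no bound or growth condition. We then give a convexity condition that is necessary and sufficient for an optimal ordinary strategy to exist whatever state-dependent cost is added. For compact semigroups we show that, with no convexity at all, a generic state-dependent cost yields an ordinary feedback that is optimal from every initial point. These results contain the existence theorems of Renault, Thieullen and Tr\'elat. They give optimal ordinary feedbacks for their Hodgkin--Huxley model with light-gated channels, including the nonlinear kinetics for which they obtained only relaxed controls.
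\end{abstract}

\section*{Introduction}

Optogenetics turns light into a control input for neurons, by making the cell express light-gated ion channels such as Channelrhodopsin-2 (ChR2). Renault, Thieullen and Tr\'elat \cite{RTT} modelled a stimulated axon as a controlled \emph{piecewise deterministic Markov process} (PDMP) in a function space, and built an existence theory for the optimal control of such processes. Our aim is to determine when optimal controls can be taken \emph{ordinary}, as an experimenter needs, rather than relaxed. We first recall their model.

\begin{definition}[Hodgkin--Huxley--ChR2 model]\label{def:HH}
Channels sit at the points $i/N$, $1\le i<N$, of the axon $[0,1]$. Each has finitely many states, and $d=(d_i)\in D_N$ is their configuration. Between jumps the potential $v\in H^1_0(0,1)$ solves
\[
\dot v=\frac1{C_m}\Delta v+\frac1N\sum_{i=1}^{N-1}\Big(g_{d_i}\big(V_{d_i}-v(i/N)\big)+g_L\big(V_L-v(i/N)\big)\Big)\delta_{i/N},
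\]
where $C_m>0$, and the conductances $g_\bullet$ and reversal potentials $V_\bullet$ are constants. Under the light $u\in U$, channel $i$ moves from $d_i$ to the state $y$ at rate $\sigma_{d_i,y}(v(i/N),u)$.
\end{definition}

For a tracking cost and rates affine in $u$, an optimal ordinary strategy is obtained in \cite[Theorem 0.1]{RTT}. More accurate ChR2 kinetics are logarithmic in $u$, and for these only relaxed strategies are obtained \cite[Section 4.2]{RTT}. We will prove that relaxation is never needed in this model.

\begin{theorem}\label{th:HH}
Let $U$ be a compact metric space and let the $\sigma_{y,y'}:\R\times U\to\R_+$ be continuous. Take any continuous running cost on $[0,T]\times H_0^1\times D_N\times U$ and any continuous terminal cost. Then the value function is continuous, and there is a Borel map $\kappa$ with values in $U$ such that $u_t=\kappa(t,v_t,d_t)$ is optimal from every initial point.
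\end{theorem}

This is an application of a general result. Let $x_t$ solve $\dot x=Ax+f_d(x,u)$ in a Banach space, let the mode $d$ jump to $e$ at rate $q_{de}(x,u)$, and minimize
\[
\E\Big[\int_s^Tc_{d_t}(t,x_t,u_t)\dd t+g_{d_T}(x_T)\Big].
\]
The main theorem of \cite{RTT} (Theorem 3.1 there) gives an optimal relaxed strategy and a continuous value function. It assumes a Hilbert space, a compact semigroup, a locally Lipschitz jump rate bounded above and away from zero, and costs that are quadratic functions of the norm. Ordinary strategies are recovered under a sufficient condition that forces $f$ and $q$ to be affine in $u$. One would like to dispense with convexity altogether. Theorem~\ref{th:main} says how far this is possible. It involves the following condition.

\begin{description}
\item[(C)] For every $(t,x,d)$ and all real numbers $(w_e)_{e\ne d}$, the set
\[
\Big\{\big(f_d(x,u),r\big):\ u\in U,\ r\ge c_d(t,x,u)+\sum_{e\neq d}q_{de}(x,u)\,w_e\Big\}
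\]
is convex.
\end{description}

The theorem has three parts.
\begin{itemize}
\item Optimal relaxed strategies exist for arbitrary continuous rates and costs. They can be taken in feedback form on the original state space.
\item Optimal ordinary strategies exist for all terminal costs and all perturbations $c+\ell$, with $\ell=\ell(t,x,d)$, \emph{if and only if} (C) holds.
\item Even when (C) fails, the bad perturbations $\ell$ are meagre. For compact semigroups, the setting of \cite{RTT}, one generic set of $\ell$ serves all initial points at once. For other semigroups we prove this only for a prescribed $\sigma$-compact set of initial points.
\end{itemize}

PDMPs were introduced by Davis \cite{Davis} and their control by Vermes \cite{Vermes}. In finite dimension, optimal relaxed strategies and sufficient conditions for ordinary ones are given in \cite{FSS,BR}. When the flow is not controlled, ordinary feedbacks are known to exist there; see for instance \cite{CD}. Since \cite{RTT}, the value function has been characterized through Hamilton--Jacobi--Bellman equations by Bandini and Thieullen \cite{BT} in Hilbert spaces and by Bandini and Keller \cite{BK} for path-dependent processes. Both works assume bounded Lipschitz rates and bounded costs. They allow jumps of the continuous component, which we exclude, as does \cite{RTT}.

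Without jumps, (C) is the classical sufficient condition of Filippov, Roxin and Cesari \cite{Cesari}. For nonconvex deterministic problems, Raymond \cite{Raymond} gives necessary and sufficient conditions in the smooth scalar calculus of variations. Cellina and Mariconda \cite{CM} prove existence for a dense set of state costs in dimension one. Zaslavski \cite{Zas} proves existence for generic integrands. A recent sufficient condition is in \cite{CDZ}. We are not aware of earlier versions of the necessity and genericity statements above. For genericity, the difficulty is that a jump can restart the process from a continuum of points, so it is not enough to reward one nearly optimal trajectory.

We borrow three ideas. Freezing the nonlocal term and solving a deterministic problem is the method of Davis and Farid \cite{DF}. The feedback comes from Krylov's selection by successive minimizations \cite{Krylov}. The use of an upper semicontinuous variance in a Baire argument comes from the theory of differential inclusions; see \cite{BP}. Our main new tool is Proposition~\ref{prop:net}: a cost depending only on time and state can imitate a strictly concave cost on the velocity.

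Section~\ref{s:frame} lists the assumptions and Section~\ref{s:relax} constructs the process. Section~\ref{s:main} states and proves the main theorem. Section~\ref{s:opto} returns to Optogenetics. Three lemmas on the flow are proved in the appendix.

\section{Theoretical framework}\label{s:frame}

Let $D$ be a finite set, $U$ a compact metric space, $P(U)$ its space of probability measures, and $T>0$. Let $X\subset Y$ be separable Banach spaces with continuous injection. The case $X=Y$ is allowed; the larger space accommodates Dirac masses. We put $\Upsilon=[0,T]\times X\times D$ and assume the following throughout.

\begin{description}
\item[(H($S$))] $(S(t))$ is a strongly continuous semigroup on $Y$ that restricts to one on $X$. For $t>0$ it maps $Y$ into $X$, and $\|S(t)\|_{\mathcal L(Y,X)}\le k(t)$ with $k\in L^1(0,T)$.
\item[(H($f$))] The maps $f_d:X\times U\to Y$ satisfy:
\begin{enumerate}
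\item $\|f_d(x,u)\|_Y\le b_0(1+\|x\|_X)$, and $f_d(\cdot,u)$ is Lipschitz on bounded sets, uniformly in $u$;
\item for each $t>0$, the map $(x,u)\mapsto S(t)f_d(x,u)\in X$ is continuous.
\end{enumerate}
\item[(H($q$))] The rates $q_{de}:X\times U\to\R_+$, $e\ne d$, are continuous. We set $\lambda_d=\sum_{e\neq d}q_{de}$.
\item[(H($c$))] The costs $c_d:[0,T]\times X\times U\to\R$ and $g_d:X\to\R$ are continuous.
\end{description}

\begin{remark}
The hypotheses of \cite[Theorem 3.1]{RTT} imply these, with $X=Y$ and $q_{de}=\lambda_d\,\mathcal Q(\{e\}|\cdot,d,\cdot)$. Indeed, $f_d$ is weakly continuous there and $S(t)$ is compact, which gives (H($f$))2. If $f_d$ is norm continuous, (H($f$))2 holds for every semigroup satisfying (H($S$)). Example~\ref{ex:weak} shows that weak continuity alone is not enough.
\end{remark}

We use one selection theorem \cite[Theorem 18.18]{Kechris}: \emph{if a Borel subset of a product of two Polish spaces has compact sections, then its projection is Borel, and it contains the graph of a Borel map defined on that projection.}

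\section{Relaxed controls}\label{s:relax}

\subsection{Relaxed controls for the evolution equation}

For a compact metric space $E$, let $\cR(E)$ be the set of measurable maps $\gamma:[0,T]\to P(E)$, up to null sets, with the weak topology of the measures $\mathrm dt\,\gamma_t(\mathrm du)$. A control is \emph{ordinary} if $\gamma_t$ is a Dirac mass for a.e.\ $t$. The space $\cR(E)$ is compact and metrizable, and ordinary step controls are dense in it \cite[Chapter IV]{Warga}. We write $\cR=\cR(U)$.

Functions of $u$ are extended to measures by integration: $\Phi(t,m)=\int\Phi(t,u)\,m(\mathrm du)$. Let $s_n\to s$, let $\gamma^n\to\gamma$, and let $\Phi_n\to\Phi$ uniformly, these being continuous maps from $[0,T]\times E$ to a Banach space. Then
\begin{equation}\label{eq:cont}
\int_{s_n}^T\Phi_n(t,\gamma^n_t)\dd t\longrightarrow\int_s^T\Phi(t,\gamma_t)\dd t\quad\text{in norm},
\end{equation}
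because $\Phi$ is a uniform limit of finite sums of scalar functions times fixed vectors. For Hilbert-valued maps the integrands, extended by zero, therefore converge weakly in $L^2$. Hence
\begin{equation}\label{eq:lsc}
\int_s^T|\Phi(t,\gamma_t)|^2\dd t\le\liminf_n\int_{s_n}^T|\Phi_n(t,\gamma^n_t)|^2\dd t .
\end{equation}

For the moment we treat the mode as part of the control, and write $f(x,(d,u))=f_d(x,u)$.

\begin{lemma}\label{lem:flow}
For $s\in[0,T]$, $x\in X$ and $\gamma\in\cR(D\times U)$, the equation
\begin{equation}\label{eq:mild}
\xi_t=S(t-s)x+\int_s^tS(t-r)f(\xi_r,\gamma_r)\dd r,\qquad s\le t\le T,
\end{equation}
has a unique solution in $C([s,T];X)$. Set $\xi_t=x$ for $t\le s$. Then $(s,x,\gamma)\mapsto\xi\in C([0,T];X)$ is continuous, and $\xi$ stays bounded when $x$ does.
\end{lemma}

For $z=(s,x,d)\in\Upsilon$ and $\gamma\in\cR$, we denote by $\phi^\gamma_t(z)$, or simply $\phi_t$, the solution in the fixed mode $d$.

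\begin{definition}
The \emph{tube} of a compact set $K\subset X$ is the set $\Gamma$ of all $(t,\xi_t,e)\in\Upsilon$, where $e\in D$ and $\xi$ solves \eqref{eq:mild} for some $s\le t$, $x\in K$ and $\gamma\in\cR(D\times U)$.
\end{definition}

By Lemma~\ref{lem:flow}, a tube is \emph{compact}. It contains $[0,T]\times K\times D$, and it is invariant under all controls and all changes of mode. Continuous rates and costs are bounded on it, which is why no growth condition is needed. We write $\Lambda$ for the maximum of the $\lambda_d$ on the tube under consideration.

The next lemma provides coordinates in which trajectories can be differentiated.

\begin{lemma}\label{lem:coord}
There are bounded linear maps $B,B':Y\to\ell^2$, with $B$ injective, such that
\[
F_d(x,u):=B'x+Bf_d(x,u)
\]
is continuous on $X\times U$, and such that every $t\mapsto B\phi^\gamma_t(z)$ is Lipschitz on $[s,T]$ with derivative $F_d(\phi_t,\gamma_t)$ a.e.
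\end{lemma}

Since $B$ is injective, $f_d$ may be replaced by $F_d$ in condition (C). The last lemma is a Peano-type existence result.

\begin{lemma}\label{lem:peano}
Let $\cP\subset P(U)$ be nonempty, compact and convex. Let $H$ and $\Phi$ be continuous on $[0,T]\times X\times U$, with values in $\R$ and in a Hilbert space respectively. Put $\Theta(t,x,m)=H(t,x,m)+|\Phi(t,x,m)|^2$. For every $z\in\Upsilon$ there is $\gamma\in\cR$ such that, for a.e.\ $t\in[s,T]$, the measure $\gamma_t$ belongs to $\cP$ and minimizes $\Theta(t,\phi^\gamma_t(z),\cdot)$ over $\cP$.
\end{lemma}

\subsection{Relaxed controls for the PDMP}

A \emph{strategy} is a sequence $\pi=(\pi_n)$ of Borel maps $\pi_n:\Upsilon^{n+1}\to\cR$. It is \emph{ordinary} if all its values are. Starting from $Z_0=z$, the process is built as follows.

Given $Z_0,\dots,Z_n$, with $Z_n=(T_n,x_{T_n},d)$, put $\gamma^n=\pi_n(Z_0,\dots,Z_n)$. On $[T_n,T_{n+1})$ we set $x_t=\phi_t=\phi_t^{\gamma^n}(Z_n)$, $d_t=d$ and $\gamma_t=\gamma^n_t$. The next jump occurs in $\mathrm dt\subset(T_n,T]$ and leads to the mode $e$ with probability
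\[
\chi_t\,q_{de}(\phi_t,\gamma^n_t)\dd t,\qquad\text{where }\chi_t=\exp\Big(-\int_{T_n}^t\lambda_d(\phi_r,\gamma^n_r)\dd r\Big).
\]
In that case $Z_{n+1}=(t,\phi_t,e)$. With the remaining probability $\chi_T$, we put $T_{n+1}=\infty$ and stop.

The process stays in any tube containing $z$. Since $\chi_t$ is the conditional probability of $\{T_{n+1}>t\}$, summing over the stages gives
\begin{equation}\label{eq:comp}
\E\sum_{n\ge1,\ T_n\le T}\Psi(T_n,x_{T_n},d_{T_{n-1}},d_{T_n})=\E\int_s^T\sum_{e\ne d_t}q_{d_te}(x_t,\gamma_t)\Psi(t,x_t,d_t,e)\dd t
\end{equation}
for bounded Borel $\Psi$. The case $\Psi=1$, taken first with finitely many stages, shows that the expected number of jumps is at most $\Lambda T$. In particular there is no explosion.

A Borel map $\mu:\Upsilon\to\cR$ defines the strategy $\pi_n=\mu(Z_n)$. Up to a shift of time, these are the strategies of \cite{RTT}.

\begin{definition}
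Such a $\mu$ is a \emph{feedback strategy} if there is a Borel map $\kappa:\Upsilon\to P(U)$ such that the following holds for every $z=(s,x,d)$, with $z_t=(t,\phi^{\mu(z)}_t(z),d)$:
\begin{enumerate}
\item $\mu(z)_t=\kappa(z_t)$ for a.e.\ $t\in[s,T]$;
\item for every $t\in[s,T]$, $\mu(z_t)=\mu(z)$ a.e.\ on $[t,T]$.
\end{enumerate}
\end{definition}

The control is then $\kappa(t,x_t,d_t)$. The second condition is the flow property, so the enlarged state space of \cite{RTT} is not needed. If $\mu$ is ordinary, $\kappa$ can be taken with values in $U$.

\section{Main results}\label{s:main}

\subsection{The optimal control problem}

The problem $\mathrm P(c,g)$ consists in minimizing
\[
J(z,\pi)=\E\Big[\int_s^Tc_{d_t}(t,x_t,\gamma_t)\dd t+g_{d_T}(x_T)\Big]
\]
over all strategies. A strategy is \emph{optimal} if it attains the infimum for every $z\in\Upsilon$. We denote by $C_b(\Upsilon)$ the Banach space of bounded continuous functions on $\Upsilon$.

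\begin{theorem}\label{th:main}
Assume \textup{(H($S$)), (H($f$)), (H($q$))} and \textup{(H($c$))}.

\medskip\noindent
\textup{a)} The value function of $\mathrm P(c,g)$ is continuous on $\Upsilon$ and equals the infimum over ordinary strategies. There is an optimal relaxed feedback strategy.

\medskip\noindent
\textup{b)} The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Condition \textup{(C)} holds.
\item[\textup{(ii)}] For all continuous $\ell:\Upsilon\to\R$ and $\tilde g:X\times D\to\R$, the problem $\mathrm P(c+\ell,\tilde g)$ has an optimal ordinary feedback strategy.
\item[\textup{(iii)}] For all bounded continuous $\ell$ and $\tilde g$ and every $z\in\Upsilon$, the infimum over ordinary strategies in $\mathrm P(c+\ell,\tilde g)$ is attained at $z$.
\end{enumerate}

\noindent
\textup{c)} Suppose that $S(t)$ is compact on $X$ for $t>0$. Then, for all $\ell$ in a dense $G_\delta$ subset of $C_b(\Upsilon)$, the problem $\mathrm P(c+\ell,g)$ has an optimal ordinary feedback strategy.

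Without compactness, let $\Sigma\subset X$ be $\sigma$-compact. Then, for all $\ell$ in a dense $G_\delta$ subset of $C_b(\Upsilon)$, there is an optimal feedback strategy that uses only ordinary controls when started in $[0,T]\times\Sigma\times D$.
\end{theorem}

The criterion is explicit in the two extreme cases.

\begin{corollary}\label{cor}
\textup{1.} Optimal ordinary strategies exist for all continuous costs $(c,g)$ if and only if no $f_d(x,u)$ depends on $u$.

\textup{2.} Let $U\subset\R^m$ be convex and let each $f_d(x,\cdot)$ be affine and injective. Then \textup{(C)} holds if and only if $c$ is convex in $u$ and every $q_{de}$ is affine in $u$.
\end{corollary}

\begin{proof}
1. If $f_d$ does not depend on $u$, the set in (C) is a half-line. Otherwise, (C) fails for $c_d=-|F_d|^2$ and $w=0$, by strict concavity.

2. Condition (C) says that $c_d+\sum_eq_{de}w_e$ is convex in $u$ for all $w$. Take $w=0$, and then let one $w_e$ tend to $\pm\infty$. The converse is clear.
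\end{proof}

The sufficient condition (A) of \cite{RTT} asks that $f_d$ be linear, $c$ and the $q_{de}$ convex, and $\lambda_d=\sum_eq_{de}$ concave in $u$. This forces the rates to be affine, so (A) implies (C).

\subsection{Equivalence with a deterministic problem}

For $W\in C(\Upsilon)$, $z=(s,x,d)$ and $\gamma\in\cR$, define
\begin{align*}
h^W(t,x,d,u)&=c_d(t,x,u)+\sum_{e\ne d}q_{de}(x,u)\big(W(t,x,e)-W(t,x,d)\big),\\
I^W(z,\gamma)&=\int_s^Th^W(t,\phi_t,d,\gamma_t)\dd t+g_d(\phi_T),\qquad \cT W(z)=\min_{\gamma\in\cR}I^W(z,\gamma),\\
\Delta^W_t(z,\gamma)&=W(t,\phi_t,d)-W(z)+\int_s^th^W(r,\phi_r,d,\gamma_r)\dd r .
\end{align*}
By Lemma~\ref{lem:flow} and \eqref{eq:cont}, $I^W$ is continuous, and so is $\cT W$.

\begin{proposition}\label{prop:fix}
On each tube $\Gamma$, the operator $\cT$ is a $\frac12$-contraction for the norm $\|W\|_*=\max_\Gamma e^{-(4\Lambda+1)(T-t)}|W|$, which does not depend on the costs. It has a unique fixed point $V$ in $C(\Upsilon)$.
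\end{proposition}

\begin{proof}
By invariance, $\cT$ acts on $C(\Gamma)$. With $\omega=4\Lambda+1$,
\[
|\cT W-\cT W'|(s,x,d)\le2\Lambda\|W-W'\|_*\int_s^Te^{\omega(T-t)}\dd t\le\tfrac12e^{\omega(T-s)}\|W-W'\|_* .
\]
The union of two tubes is a tube, so the fixed points on different tubes agree. They define a function on $\Upsilon$. It is continuous because every convergent sequence lies in a tube, together with its limit.
\end{proof}

We have $V(T,\cdot)=g$. Let $M(z)=\{\gamma\in\cR:I^V(z,\gamma)=V(z)\}$. These sets are nonempty and compact, and the graph of $M$ is closed.

For $t\le t'$, following $\gamma$ on $[t,t']$ and then an element of $M(t',\phi_{t'},d)$ is an admissible choice in the minimum defining $V(t,\phi_t,d)$. Hence $t\mapsto\Delta^V_t(z,\gamma)$ is nondecreasing. It starts from $0$, and it vanishes at $T$ exactly when $\gamma\in M(z)$.

\begin{theorem}\label{th:equiv}
If $W\in C(\Upsilon)$ and $W(T,\cdot)=g$, then for every strategy $\pi$,
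\begin{equation}\label{eq:verif}
J(z,\pi)-W(z)=\E\sum_{n\ge0,\ T_n\le T}\Delta^W_{T_{n+1}\wedge T}(Z_n,\gamma^n).
\end{equation}
The function $V$ is the value function, and also the infimum over ordinary strategies. Every Borel selection $\mu$ of $M$ is optimal. If $J(z,\pi)=V(z)$, then $\pi_0(z)\in M(z)$.
\end{theorem}

\begin{proof}
Split $W(T,x_T,d_T)-W(z)$ into the increments of $W$ between jumps and those at jumps. Evaluating the expectation of the latter by \eqref{eq:comp} gives \eqref{eq:verif}.

Take $W=V$. With probability at least $e^{-\Lambda T}$ there is no jump, so
\[
e^{-\Lambda T}\Delta^V_T(z,\gamma^0)\le J(z,\pi)-V(z)\le\E\sum_{T_n\le T}\Delta^V_T(Z_n,\gamma^n).
\]
A Borel selection of $M$ exists, so this proves every claim except the one on ordinary strategies. For that one, let $(a_j)$ be a dense sequence of ordinary controls. Let $\mu(z)$ be the first $a_j$ with $\Delta^V_T(z,a_j)<\varepsilon$. This map is Borel, and $J(z,\mu)\le V(z)+\varepsilon(1+\Lambda T)$.
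\end{proof}

\subsection{Existence of an optimal feedback}

\begin{proof}[Proof of Theorem~\ref{th:main} a)]
It remains to construct the feedback. Let $(\theta_j)_{j\ge1}$ be dense in $C([0,T]\times U)$. Put $M_0=M$, and let $M_j(z)$ be the set of minimizers of $\int_s^T\theta_j(t,\gamma_t)\dd t$ over $M_{j-1}(z)$. These sets are nonempty and compact. Their graphs are Borel by induction, since the sublevel sets of the minimum are projections of Borel sets with compact sections.

We claim that the following holds for each $j$.
\begin{quote}
If $\gamma\in M_j(z)$, $t\ge s$ and $z'=(t,\phi^\gamma_t(z),d)$, then $\gamma\in M_j(z')$. Moreover, if $\gamma'\in M_j(z')$, the control equal to $\gamma$ before $t$ and to $\gamma'$ after $t$ lies in $M_j(z)$.
\end{quote}
For $j=0$ this follows from $\Delta^V_T(z,\gamma)=\Delta^V_t(z,\gamma)+\Delta^V_T(z',\gamma)$, both terms being nonnegative. Assume it for $j-1$ and let $\gamma\in M_j(z)$. Then $\gamma\in M_{j-1}(z')$. For $\gamma'\in M_{j-1}(z')$, the concatenation lies in $M_{j-1}(z)$, so
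\[
\int_t^T\theta_j(r,\gamma_r)\dd r\le\int_t^T\theta_j(r,\gamma'_r)\dd r .
\]
Thus $\gamma\in M_j(z')$. If $\gamma'\in M_j(z')$, equality holds, and the concatenation lies in $M_j(z)$.

The set $\bigcap_jM_j(z)$ is nonempty and compact, and its elements coincide a.e.\ on $[s,T]$. Let $\mu$ be a Borel selection. By the claim, $\mu(z_t)=\mu(z)$ a.e.\ on $[t,T]$. Define
\[
\kappa(z)=\lim_{n\to\infty}n\int_s^{s+1/n}\mu(z)_r\dd r
\]
when $s<T$ and this weak limit exists. Otherwise put $\kappa(z)=\delta_{u_0}$ for a fixed $u_0\in U$. The map $\kappa$ is Borel, and Lebesgue's differentiation theorem gives $\kappa(z_t)=\mu(z)_t$ for a.e.\ $t$.
\end{proof}

\subsection{Existence of an optimal ordinary strategy}\label{s:purif}

Keep $\mu$ and $\kappa$ as above. Let $\mathcal O$ be the set of $z=(t,x,d)$ for which some $u\in U$ satisfies
\begin{equation}\label{eq:purif}
F_d(x,u)=F_d(x,\kappa(z)),\qquad h^V(z,u)\le h^V(z,\kappa(z)).
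\end{equation}
By the selection theorem, $\mathcal O$ is Borel and $u=\bar u(z)$ can be chosen in a Borel way. Put $\bar\kappa=\delta_{\bar u}$ on $\mathcal O$ and $\bar\kappa=\kappa$ elsewhere. Put $\bar\mu(z)_t=\bar\kappa(z_t)$ for $t\ge s$, and $\bar\mu(z)_t=\delta_{u_0}$ for $t<s$.

The map $\bar\mu$ is Borel by Fubini's theorem. Since $B$ is injective, $\bar\mu(z)$ and $\mu(z)$ produce the same trajectory. By \eqref{eq:purif}, $\bar\mu(z)\in M(z)$. We have proved the following.

\begin{lemma}\label{lem:purif}
$\bar\mu$ is an optimal feedback strategy. The control $\bar\mu(z)$ is ordinary whenever $z_t\in\mathcal O$ for a.e.\ $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main} b), (i)$\Rightarrow$(ii)]
Adding $\ell$ does not affect (C), so we may take $\ell=0$. Apply (C) with $w_e=V(t,x,e)-V(t,x,d)$. The set $\{(F_d(x,u),r):u\in U,\ r\ge h^V(z,u)\}$ is then convex. It is closed because $U$ is compact. It therefore contains the barycentre $\big(F_d(x,\kappa(z)),h^V(z,\kappa(z))\big)$. Hence $\mathcal O=\Upsilon$.
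\end{proof}

The implication (ii)$\Rightarrow$(iii) is trivial.

\subsection{Necessity of the condition}

We need a special case of Whitney's extension theorem.

\begin{lemma}\label{lem:whitney}
For every continuous $p:[0,T]\to\ell^2$ there is $\Omega\in C^1([0,T]\times\ell^2)$ with $\Omega(t,0)=0$ and $\nabla\Omega(t,0)=p(t)$, where $\nabla$ is the gradient in the second variable.
\end{lemma}

\begin{proof}
Write $p=\sum_kp_k$, with $p_k$ of class $C^1$ and $\sum_k\|p_k\|_\infty<\infty$. Let $\vartheta(y)=y/\sqrt{1+|y|^2}$ and $\varepsilon_k=2^{-k}/(1+\|p_k'\|_\infty)$. Put
\[
\Omega(t,y)=\sum_k\varepsilon_k\big\langle p_k(t),\vartheta(y/\varepsilon_k)\big\rangle .
\]
This series and the series of its first derivatives converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} b), (iii)$\Rightarrow$(i)]
Suppose that (C) fails at $z_0=(t_0,x_0,d_0)$ for some $w$. Write $F=F_{d_0}$ and $h=c_{d_0}+\sum_{e\ne d_0}q_{d_0e}w_e$. There is $m_0\in P(U)$ such that no $u\in U$ satisfies both
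\[
F(x_0,u)=v_0:=F(x_0,m_0)\qquad\text{and}\qquad h(t_0,x_0,u)\le h(t_0,x_0,m_0).
\]

\emph{Step 1: a relaxed trajectory with a continuous multiplier.} Put
\[
\Theta(t,x,m)=h(t,x,m)+\tfrac\rho2\,|F(x,m)-v_0|^2 .
\]
For large $\rho$ we have $\min_u\Theta(t_0,x_0,\delta_u)>h(t_0,x_0,m_0)=\Theta(t_0,x_0,m_0)$. Otherwise, a limit point of the minimizers as $\rho\to\infty$ would contradict the choice of $m_0$. Fix such a $\rho$. By continuity,
\begin{equation}\label{eq:gap}
\min_{u\in U}\Theta(t,x,\delta_u)>\min_{m\in P(U)}\Theta(t,x,m)\qquad\text{for $(t,x)$ near $(t_0,x_0)$.}
\end{equation}
Only \eqref{eq:gap} is used below, so we may assume $t_0<T$.

By strict convexity, all minimizers $m$ of $\Theta(t,x,\cdot)$ have the same velocity $v(t,x)=F(x,m)$. By compactness of $P(U)$, the map $v$ is continuous. Lemma~\ref{lem:peano} gives $\bar\gamma$, with trajectory $\xi=\phi^{\bar\gamma}(z_0)$, such that $\bar\gamma_t$ minimizes $\Theta(t,\xi_t,\cdot)$ for a.e.\ $t\ge t_0$.

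On $[t_0,T]$, the path $\eta(t)=B\xi_t$ is $C^1$, with $\eta'(t)=v(t,\xi_t)$. The function $p(t)=\rho\,(v(t,\xi_t)-v_0)$ is continuous. Extend $\eta$ and $p$ to $[0,T]$ with the same regularity. The first-order condition at the minimizer reads
\begin{equation}\label{eq:foc}
\bar\gamma_t\ \text{ minimizes }\ m\mapsto h(t,\xi_t,m)+\langle p(t),F(\xi_t,m)\rangle\qquad\text{for a.e. }t\ge t_0 .
\end{equation}

\emph{Step 2: the costs in the mode $d_0$.} Take $\Omega$ from Lemma~\ref{lem:whitney}. Define
\[
W(t,x,d_0)=\Omega(t,Bx-\eta(t)),\qquad W(t,x,e)=w_e\quad(e\ne d_0),\qquad\tilde g=W(T,\cdot).
\]
With the derivatives of $\Omega$ evaluated at $(t,Bx-\eta(t))$, and with $h^W$ built from the cost $c$, put
\begin{align*}
L(t,x,u)&=\partial_t\Omega+\langle\nabla\Omega,F(x,u)-\eta'(t)\rangle+h^W(t,x,d_0,u),\\
\ell(t,x,d_0)&=\|x-\xi_t\|_X-\min_{u\in U}L(t,x,u).
\end{align*}
These functions are continuous. Along $\xi$,
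\begin{equation}\label{eq:L}
L(t,\xi_t,u)=h(t,\xi_t,u)+\langle p(t),F(\xi_t,u)-\eta'(t)\rangle .
\end{equation}

\emph{Step 3: an auxiliary problem.} Make the modes $e\ne d_0$ absorbing, with running cost $0$. In the mode $d_0$ keep the rates and use the running cost $c+\ell$. The terminal cost is $\tilde g$. Let $V^*$ be the value function of this problem. It is continuous, and $V^*(\cdot,\cdot,e)=w_e$ for $e\neq d_0$.

Apply \eqref{eq:verif} with $W$, starting from $z_0$ with first control $\gamma$. Only the first stage contributes. By Lemma~\ref{lem:coord} and the chain rule, the cost is
\[
W(z_0)+\E\int_{t_0}^{T_1\wedge T}\Big(L(t,\phi_t,\gamma_t)-\min_uL(t,\phi_t,u)+\|\phi_t-\xi_t\|_X\Big)\dd t .
\]
The integrand is nonnegative. By \eqref{eq:foc} and \eqref{eq:L}, it vanishes for $\gamma=\bar\gamma$. Since $T_1>T$ with positive probability, $\gamma$ is optimal from $z_0$ if and only if the integrand vanishes a.e.\ on $[t_0,T]$.

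Suppose that an ordinary control $a$ has this property. Its trajectory is $\xi$, so $F(\xi_t,a_t)=\eta'(t)=F(\xi_t,\bar\gamma_t)$ a.e. Also $L(t,\xi_t,a_t)=L(t,\xi_t,\bar\gamma_t)$ a.e., so \eqref{eq:L} gives $h(t,\xi_t,a_t)=h(t,\xi_t,\bar\gamma_t)$. Hence $\delta_{a_t}$ minimizes $\Theta(t,\xi_t,\cdot)$ for a.e.\ $t$, which contradicts \eqref{eq:gap}. So the set $M(z_0)$ of the auxiliary problem contains no ordinary control.

\emph{Step 4: the costs in the other modes.} Return to the true rates. With $h^{V^*}$ built from the cost $c$, put
\[
\ell(t,x,e)=-\min_{u\in U}h^{V^*}(t,x,e,u)\qquad(e\ne d_0).
\]
We check that $V^*$ is the fixed point for $\mathrm P(c+\ell,\tilde g)$. In the mode $d_0$, the functional $I^{V^*}$ is that of the auxiliary problem. In a mode $e\ne d_0$, it equals
\[
w_e+\int_s^T\Big(h^{V^*}(t,\phi_t,e,\gamma_t)-\min_uh^{V^*}(t,\phi_t,e,u)\Big)\dd t,
\]
whose minimum is $w_e$ by Lemma~\ref{lem:peano}.

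The two problems therefore have the same set $M(z_0)$. By Theorem~\ref{th:equiv}, no ordinary strategy attains the infimum at $z_0$. Finally, $\ell$ and $\tilde g$ are bounded on a tube containing $z_0$. Truncating them at a larger level changes no cost from $z_0$. Thus (iii) fails.
\end{proof}

\subsection{Generic existence without convexity}

Fix a tube $\Gamma$, a mode $d$ and an index $j$. Let $\Gamma_d$ be the part of $\Gamma$ with mode $d$. Let $y(x)$ and $\beta(x,u)$ be the $j$-th coordinates of $Bx$ and $F_d(x,u)$, so that
\[
\frac{\mathrm d}{\mathrm dt}\,y(\phi_t)=\beta(\phi_t,\gamma_t)\quad\text{a.e.}
\]
Let $A\ge1$ bound $|\beta|$ on $\Gamma_d\times U$, and put $\zeta(x)=\max_u\beta(x,u)-\min_u\beta(x,u)$. For $(z,\gamma)\in\Gamma_d\times\cR$, define
\[
Q^+(z,\gamma)=\int_s^T\zeta(\phi_t)\int_U\beta(\phi_t,u)^2\,\gamma_t(\mathrm du)\dd t,\qquad
Q^-(z,\gamma)=\int_s^T\zeta(\phi_t)\Big(\int_U\beta(\phi_t,u)\,\gamma_t(\mathrm du)\Big)^2\dd t .
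\]
By \eqref{eq:cont} and \eqref{eq:lsc}, $Q^+$ is continuous and $Q^-$ is lower semicontinuous. The weighted variance $G=Q^+-Q^-$ is therefore nonnegative and upper semicontinuous. It vanishes exactly when, for a.e.\ $t$, the function $\beta(\phi_t,\cdot)$ is $\gamma_t$-a.s.\ constant.

We now construct a reward that depends only on $(t,x)$. It pays $\zeta b^2$ for following a line of slope $b$ in a fine network in the $(t,y)$-plane. A given trajectory earns at most about $Q^-$, whereas a nearby one that zigzags along the network earns about $Q^+$.

\begin{proposition}\label{prop:net}
There are continuous functions $\psi_n:[0,T]\times X\to[0,2A^3]$ with the following properties.
\begin{enumerate}
\item For all $(z,\gamma)\in\Gamma_d\times\cR$,
\[
\int_s^T\psi_n(t,\phi^\gamma_t(z))\dd t\le Q^-(z,\gamma)+\frac1n .
\]
\item If $z_n\to z$ in $\Gamma_d$, with initial times $s_n$, and if $\gamma\in\cR$, then there are $\gamma^n\to\gamma$ such that
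\[
\liminf_n\int_{s_n}^T\psi_n(t,\phi_t^{\gamma^n}(z_n))\dd t\ge Q^+(z,\gamma).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction and upper bound.} For $(t,y)\in[0,T]\times\R$, let
\[
R_n(t,y)=\max\Big(\{0\}\cup\big\{b^2:\ b\in\tfrac1n\Z,\ |b|\le A,\ y-bt\in\tfrac1n\Z\big\}\Big).
\]
This function is upper semicontinuous. The derivative of a Lipschitz function vanishes a.e.\ on each of its level sets. Hence $\beta(\phi_t,\gamma_t)=b$ for a.e.\ $t$ such that $y(\phi_t)-bt\in\frac1n\Z$. It follows that
\[
R_n(t,y(\phi_t))\le\beta(\phi_t,\gamma_t)^2\quad\text{a.e.}
\]
Choose continuous functions $R_{n,k}\le A^2$ decreasing to $R_n$ as $k\to\infty$. The functions
\[
(z,\gamma)\mapsto\int_s^T\zeta(\phi_t)R_{n,k}(t,y(\phi_t))\dd t-Q^-(z,\gamma)
\]
are upper semicontinuous on the compact set $\Gamma_d\times\cR$. They decrease in $k$ to a nonpositive limit. So, for some $k$, the function is everywhere less than $1/n$. With this $k$, put
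\[
\psi_n(t,x)=\min(\zeta(x),2A)\,R_{n,k}(t,y(x)).
\]
Since $\zeta\le2A$ on $\Gamma_d$, property 1 holds. Moreover $\psi_n\ge\zeta R_n$ on $\Gamma_d$.

\emph{Lower bound.} Fix an ordinary step control $a$ and $\alpha\in(0,1)$. We show that, for all large $n$ and all $z\in\Gamma_d$, there is $\gamma\in\cR$ with
\begin{equation}\label{eq:slide}
\gamma_t(\{a_t\})\ge1-\alpha\ \text{ a.e.},\qquad\int_s^T\psi_n(t,\phi^\gamma_t(z))\dd t\ge Q^+(z,\gamma)-9A^3T\alpha .
\end{equation}

The trajectories issued from $\Gamma_d$ form a compact subset of $C([0,T];X)$. We can therefore split $[0,T]$ into finitely many intervals, say $N$, on each of which:
\begin{itemize}
\item $a$ is constant;
\item $t\mapsto\beta(\phi_t,u)$ oscillates by at most $\alpha^2/6$, for every $u$ and every such trajectory.
\end{itemize}
Let $n\ge3/\alpha^2$. We put $\gamma=\delta_a$ before $s$, and define $\gamma$ after $s$ one interval at a time. Let $x$ be the state at the start of the current interval, and $u$ the value of $a$ on it.

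If $\zeta(x)<\alpha$, we use $\delta_u$. Then $\zeta(\phi_t)\le2\alpha$ on the interval, so the integrand of $Q^+$ is at most $2A^2\alpha$, while $\psi_n\ge0$.

If $\zeta(x)\ge\alpha$, let $u^+$ maximize and $u^-$ minimize $\beta(x,\cdot)$, and put $m^\pm=(1-\alpha)\delta_u+\alpha\delta_{u^\pm}$. Then $\beta(x,m^+)-\beta(x,m^-)\ge\alpha^2$. Choose $b\in\frac1n\Z$ in the middle third of the interval between these two numbers. Whatever the control, we have throughout the current time interval
\begin{equation}\label{eq:straddle}
\beta(\phi_t,m^-)+\alpha^2/6\le b\le\beta(\phi_t,m^+)-\alpha^2/6 .
\end{equation}
We use $m^+$ until $y(\phi_t)-bt$ reaches $\frac1n\Z$ or the interval ends. This takes a time at most $6/(n\alpha^2)$.

For the rest of the interval we use the control given by Lemma~\ref{lem:peano}, with $\cP$ the segment $[m^-,m^+]$ and $\Theta=(\beta(x,m)-b)^2$. By \eqref{eq:straddle}, the minimum of $\Theta$ is zero. So $\beta(\phi_t,\gamma_t)=b$ a.e., the trajectory stays on the line it has reached, and $\psi_n(t,\phi_t)\ge\zeta(\phi_t)b^2$. Since $\gamma_t(\{u\})\ge1-\alpha$,
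\[
\int_U\beta(\phi_t,u')^2\,\gamma_t(\mathrm du')-b^2\le\int_U\big(\beta(\phi_t,u')-\beta(\phi_t,u)\big)^2\gamma_t(\mathrm du')\le4A^2\alpha .
\]
During this phase, $\psi_n$ is thus below the integrand of $Q^+$ by at most $8A^3\alpha$.

That integrand never exceeds $2A^3$. Summing over the intervals gives
\[
Q^+(z,\gamma)-\int_s^T\psi_n(t,\phi_t)\dd t\le8A^3T\alpha+\frac{12A^3N}{n\alpha^2},
\]
which proves \eqref{eq:slide} for large $n$.

To prove property 2, take ordinary step controls $a^i\to\gamma$ and numbers $\alpha_i\to0$. Apply \eqref{eq:slide} at $z_n$ with $(a^{i(n)},\alpha_{i(n)})$, where $i(n)\to\infty$ slowly enough. The resulting controls $\gamma^n$ converge to $\gamma$, and $Q^+(z_n,\gamma^n)\to Q^+(z,\gamma)$.
\end{proof}

Let $V_\ell$ and $M_\ell$ denote the value function and the sets of minimizers for $\mathrm P(c+\ell,g)$.

\begin{proposition}\label{prop:baire}
For every $\delta>0$, the set
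\[
\mathcal G=\{\ell\in C_b(\Upsilon):\ G(z,\gamma)<\delta\ \text{ for all }z\in\Gamma_d\text{ and }\gamma\in M_\ell(z)\}
\]
is open and dense.
\end{proposition}

\begin{proof}
\emph{Openness.} Let $\ell_n\to\ell$ with $\ell_n\notin\mathcal G$. Choose $z_n\in\Gamma_d$ and $\gamma^n\in M_{\ell_n}(z_n)$ with $G(z_n,\gamma^n)\ge\delta$. Along a subsequence, $(z_n,\gamma^n)\to(z,\gamma)$. Since $|V_{\ell_n}-V_\ell|\le T\|\ell_n-\ell\|_\infty$, we get $\gamma\in M_\ell(z)$. Upper semicontinuity gives $G(z,\gamma)\ge\delta$, so $\ell\notin\mathcal G$.

\emph{Density.} Absorbing a given $\ell$ into $c$, it suffices to approximate $0$. Fix $\varepsilon>0$. Let $\ell_n$ equal $-\varepsilon\psi_n$ in the mode $d$ and $0$ in the others, so that $\|\ell_n\|_\infty\le2A^3\varepsilon$. We use the index $n$ for the objects attached to $c+\ell_n$. We use the index $\infty$ for those attached to the running cost equal to $c_d-\varepsilon\zeta\beta^2$ in the mode $d$ and to $c$ in the others.

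On $\Gamma_d\times\cR$ we have $I^W_\infty=I^W-\varepsilon Q^+$. Property 1 of Proposition~\ref{prop:net} gives
\begin{equation}\label{eq:key}
I_n^{V_\infty}(z,\gamma)\ge I_\infty^{V_\infty}(z,\gamma)+\varepsilon G(z,\gamma)-\frac\varepsilon n\ge V_\infty(z)+\varepsilon G(z,\gamma)-\frac\varepsilon n .
\end{equation}
In particular $\cT_nV_\infty\ge V_\infty-\varepsilon/n$ on $\Gamma_d$. If $z_n\to z$ in $\Gamma_d$, property 2, applied to some $\gamma\in M_\infty(z)$, gives
\[
\limsup_n\cT_nV_\infty(z_n)\le V_\infty(z).
\]
In the other modes, $\cT_nV_\infty=V_\infty$. By compactness, $\cT_nV_\infty\to V_\infty$ uniformly on $\Gamma$. All the $\cT_n$ are $\frac12$-contractions for the same norm, so
\[
\|V_n-V_\infty\|_*\le2\|\cT_nV_\infty-V_\infty\|_*\longrightarrow0 .
\]
Put $r_n=\max_\Gamma|V_n-V_\infty|$. For $z\in\Gamma_d$ and $\gamma\in M_n(z)$,
\[
I_n^{V_\infty}(z,\gamma)\le I_n^{V_n}(z,\gamma)+2\Lambda Tr_n=V_n(z)+2\Lambda Tr_n\le V_\infty(z)+(1+2\Lambda T)r_n .
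\]
Comparing with \eqref{eq:key}, we obtain
\[
G(z,\gamma)\le\frac1n+\frac{(1+2\Lambda T)\,r_n}\varepsilon .
\]
Thus $\ell_n\in\mathcal G$ for large $n$. Since $\varepsilon$ is arbitrary, $0$ lies in the closure of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} c)]
Let $\Sigma$ be a countable union of compact sets, and let $\Gamma_\infty$ be the union of their tubes. Intersect the sets $\mathcal G$ over these tubes, over all $d$ and $j$, and over $\delta=1,\frac12,\frac13,\dots$ By Baire's theorem this gives a dense $G_\delta$ set. For $\ell$ in it, every $z\in\Gamma_\infty$ has the following property:
\begin{equation}\label{eq:pure}
\text{if }\gamma\in M_\ell(z),\text{ then }F_d(\phi_t,\cdot)\text{ is $\gamma_t$-a.s.\ constant for a.e.\ }t\in[s,T].
\end{equation}
Apply this to the feedback $\mu$ of $\mathrm P(c+\ell,g)$. For a.e.\ $t$, the equality in \eqref{eq:purif} holds at $z_t$ for $\kappa(z_t)$-almost every $u$. The inequality holds on a set of positive measure. Hence $z_t\in\mathcal O$ for a.e.\ $t$, and $\bar\mu(z)$ is ordinary by Lemma~\ref{lem:purif}. The process cannot leave $\Gamma_\infty$, so the second assertion is proved.

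Now let $S(t)$ be compact on $X$ for $t>0$. For $R,\tau>0$, consider the set of all points $\phi^\gamma_t(s,x,d)$ with $\|x\|_X\le R$ and $t\ge s+\tau$. For $0<r\le\tau$,
\[
\|\phi_t-S(r)\phi_{t-r}\|_X\le C_R\int_0^rk ,
\]
and the points $\phi_{t-r}$ are uniformly bounded. So this set is totally bounded. Let $\Sigma$ be the union of the closures of these sets, for $R$ and $1/\tau$ positive integers.

If $z\in\Upsilon$ is arbitrary and $\gamma\in M_\ell(z)$, then for every $t>s$ we have $\phi_t\in\Sigma$ and $\gamma\in M_\ell(t,\phi_t,d)$. Letting $t\downarrow s$, we see that \eqref{eq:pure} holds at $z$. Hence $\bar\mu$ is ordinary everywhere.
\end{proof}

\subsection{Three elementary examples}

\begin{example}[The jumps alone can prevent existence]
Let $\dot x=u\in[-1,1]$, $D=\{1,2\}$, $q_{12}=u^2$, $q_{21}=0$, $c_1=1+x^2$, $c_2=0$ and $g=0$. The flow is linear and the cost is convex. From $(0,0,1)$, the cost is
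\[
\int_0^T\chi_t(1+x_t^2)\dd t\ge1-e^{-T}.
\]
Equality requires $x\equiv0$ and $|u|=1$ almost surely. The only optimal control before the jump is thus $\frac12(\delta_{-1}+\delta_1)$.
\end{example}

\begin{example}[In part b), $\ell$ must be allowed to depend on time]
Let $\dot x=u\in\{1,2\}$, with no jumps and $c=0$. Then (C) fails. Let $\ell=\ell(x)$. An optimal relaxed trajectory has a speed $v(x)\in[1,2]$, a duration $\int\mathrm dx/v$ and a running cost $\int\ell\dd x/v$. By Lyapunov's convexity theorem, some speed with values in $\{1,2\}$ gives the same two integrals over the same interval. The corresponding ordinary control is optimal.
\end{example}

\begin{example}[(H($f$))2 cannot be replaced by weak continuity]\label{ex:weak}
Let $X=Y=\ell^2$, $S(t)=\mathrm{Id}$ and $T=1$, with no jumps. Let $U=\{0,e_1,e_2,\dots\}$ carry the weak topology, $(e_n)$ being the canonical basis. Take $f(x,u)=u$, $c(u)=\sum_nu_n/n$ and $g(x)=(\|x\|-1)^2$. From $x=0$ at time $0$, the control $e_n$ costs $1/n$. A relaxed control with zero running cost is $\delta_0$, and it costs $1$. So there is no optimal relaxed control.
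\end{example}

\section{Application to the model in Optogenetics}\label{s:opto}

\subsection{Proof of Theorem \ref{th:HH}}

Let $(y_n)$ denote the coefficients of $y$ in the basis $\sqrt2\sin(n\pi\,\cdot)$. Take $X=H_0^1(0,1)$, with the equivalent norm $(\sum n^2y_n^2)^{1/2}$. Let $Y$ be its completion for the norm $(\sum n^{-3/2}y_n^2)^{1/2}$. Dirac masses have bounded coefficients, so they belong to $Y$.

The semigroup generated by $\Delta/C_m$ is strongly continuous on both spaces and compact for $t>0$. It satisfies
\[
\|S(t)\|_{\mathcal L(Y,X)}=\sup_{n\ge1}n^{7/4}e^{-\pi^2n^2t/C_m}\le Ct^{-7/8},
\]
which gives (H($S$)). Point evaluations are continuous on $X$. Hence $f_d$ is a continuous affine map from $X$ to $Y$, and the rates are continuous on $X\times U$. This gives (H($f$)) and (H($q$)).

The map $f_d$ does not depend on $u$, so (C) holds. Theorem~\ref{th:main} a) and b) conclude the proof. \qed

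\medskip
The proof treats the Dirac masses directly. It needs no truncation of the rates, and it allows them to vanish in the dark.

\subsection{Variants of the model}

\paragraph{The tracking problem.}
Since the flow is not controlled, $M(z)$ consists of the controls that minimize $h^V$ at almost every time. So any Borel map $\kappa(z)\in\operatorname{argmin}_uh^V(z,u)$ is an optimal feedback.

In the four-state model of \cite{RTT}, $U=[0,u_{\max}]$, and light enters only through the transitions $c_j\to o_j$, at rate $\varepsilon_ju$ for $j=1,2$. The running cost is a tracking term plus $u$. Write $d^{i:o_j}$ for the configuration $d$ with channel $i$ put in the state $o_j$. It is then optimal to use $u_{\max}$ when
\[
1+\sum_{j=1,2}\ \sum_{i:\,d_i=c_j}\varepsilon_j\big(V(t,v,d^{i:o_j})-V(t,v,d)\big)<0,
\]
and to use $0$ otherwise.

\paragraph{Nonlinear kinetics.}
Theorem~\ref{th:HH} covers the three-state and four-state models with logarithmic rates of \cite[Section 4.2]{RTT}, with the continuous nonnegative extensions of the rates described there. It also covers the addition of Halorhodopsin driven by a second wavelength.

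\paragraph{Control of the three local characteristics.}
Suppose now, as proposed in \cite{RTT}, that the ChR2 conductance is itself a control $u_1\in[0,u_{\max}]$, so that $f_d$ is affine in $u_1$. Let an independent light $u_2$ drive the rates in any continuous way. Let the running cost be the sum of a term convex in $u_1$ and a term depending continuously on $u_2$. Minimizing over $u_2$ first shows that (C) holds, so an optimal ordinary feedback exists.

Suppose instead that a single intensity $u$ drives both the conductance and the rates. If some rate is not affine in $u$ at a state where the ChR2 current is nonzero, then (C) fails, by the proof of Corollary~\ref{cor}. By Theorem~\ref{th:main} b), some bounded continuous state costs then leave no optimal ordinary strategy. By Theorem~\ref{th:main} c), an optimal ordinary feedback is restored by adding a suitable state cost of arbitrarily small uniform norm.

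\appendix
\section{Proofs of the lemmas on the flow}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Put $\|\xi\|_\omega=\max_te^{-\omega t}\|\xi_t\|_X$ and $k_\omega=\int_0^Te^{-\omega t}k(t)\dd t$. Then $k_\omega\to0$ as $\omega\to\infty$. Let $M_S$ bound $S$ in $\mathcal L(X)$ on $[0,T]$. Any solution satisfies
\[
\|\xi\|_\omega\le M_S\|x\|_X+b_0k_0+b_0k_\omega\|\xi\|_\omega .
\]
Taking $\omega$ large gives a bound that depends only on $\|x\|_X$ and on the growth condition. For $x$ in a bounded set, we may therefore compose $f$ with the radial retraction onto a large ball, and assume that $f$ is globally Lipschitz.

Let $\Psi_{s,x,\gamma}\xi$ be the right-hand side of \eqref{eq:mild}, extended by $x$ for $t\le s$. Fix $\xi\in C([0,T];X)$. We claim that $(s,x,\gamma)\mapsto\Psi_{s,x,\gamma}\xi$ is continuous with values in $C([0,T];X)$.

This is clear for the term $S((t-s)^+)x$. For the integral, take a continuous $\varrho_\varepsilon:\R\to[0,1]$, equal to $0$ on $(-\infty,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Inserting the factor $\varrho_\varepsilon(t-r)$ changes the integral by at most $C\int_0^{2\varepsilon}k$, uniformly in $(t,s,\gamma)$. By (H($f$))2, the kernel
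\[
\varrho_\varepsilon(t-r)\,S(t-r-\varepsilon)\,S(\varepsilon)f_d(\xi_r,u),
\]
taken to be zero for $t-r\le\varepsilon$, is continuous in $(t,r,d,u)$ on a compact set. It is thus a continuous function of $(r,d,u)$ with values in $C([0,T];X)$. The claim follows from \eqref{eq:cont} on letting $\varepsilon\to0$.

For large $\omega$, all the maps $\Psi_{s,x,\gamma}$ are $\frac12$-contractions for $\|\cdot\|_\omega$. The fixed point therefore exists, is unique, and depends continuously on $(s,x,\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
Let $(y_i^*)$ be a sequence in $Y^*$ that separates points. For integers $i,m\ge1$, define
\[
e(y)=\int_0^{1/m}\langle y_i^*,S(r)y\rangle\dd r,\qquad e'(y)=\langle y_i^*,S(1/m)y-y\rangle .
\]
The functionals $e$ separate points, since $m\,e(y)\to\langle y_i^*,y\rangle$ as $m\to\infty$. By (H($f$)) and dominated convergence, $e(f_d(x,u))$ is continuous in $(x,u)$. Moreover,
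\[
e(S(t)y)=e(y)+\int_0^te'(S(r)y)\dd r .
\]
Applying $e$ to \eqref{eq:mild} and using Fubini's theorem, we get
\[
e(\phi_t)=e(x)+\int_s^t\big(e'(\phi_r)+e(f_d(\phi_r,\gamma_r))\big)\dd r .
\]
Enumerate the pairs as $(e_j,e_j')$, and rescale each pair so that $\|e_j\|+\|e_j'\|\le2^{-j}$. The maps $B=(e_j)_j$ and $B'=(e'_j)_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peano}]
The function $\theta(t,x)=\min_\cP\Theta(t,x,\cdot)$ is continuous. Divide $[s,T]$ into $n$ equal steps. On each step, let $\gamma^n$ be a constant minimizer of $\Theta$ at the left endpoint of the step and at the state reached there. Along a subsequence, $\gamma^n\to\gamma$, and the trajectories $\phi^n$ converge uniformly to $\phi=\phi^\gamma(z)$.

The time averages of $\gamma$ over subintervals of $[s,T]$ lie in the closed convex set $\cP$. Hence $\gamma_t\in\cP$ a.e. By equicontinuity of the $\phi^n$ and uniform continuity of $\Theta$ on compact sets,
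\[
\Theta(t,\phi^n_t,\gamma^n_t)-\theta(t,\phi_t^n)\longrightarrow0\quad\text{uniformly in }t .
\]
Then \eqref{eq:cont} and \eqref{eq:lsc} give
\[
\int_s^T\Theta(t,\phi_t,\gamma_t)\dd t\le\int_s^T\theta(t,\phi_t)\dd t .
\]
Since $\Theta(t,\phi_t,\gamma_t)\ge\theta(t,\phi_t)$ a.e., the two integrands are equal a.e.
\end{proof}

\end{document}
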